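\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Fermion towers, kinks and fat branes of any shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd scalar field on the orbifold $S^1/Z_2$ can form fat branes that bind chiral fermions. The massive fermion modes have so far been studied for a quartic potential, at large radius or numerically. We treat every even potential, every stable vacuum, every length $L$ and every Yukawa coupling. Each Kaluza-Klein mass increases strictly with the coupling and lies between $n\pi/L$ and $(w_0^2+n^2\pi^2/L^2)^{1/2}$, where $w_0$ is the largest bulk mass. Above $w_0$ the levels obey an explicit quantization rule, for which we find the best possible error bound. Each level becomes bound to the branes at a unique critical coupling, and we bound the number of such levels from both sides. For the quartic potential we match the continuum modes across the orbifold, with an exponentially small error that is uniform over the tower. The bound levels alternate between the two fixed-points.
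\end{abstract}

\section{Fermions in a compact fifth dimension\label{intro}}

A domain wall binds chiral fermions~\cite{wall}, and fermions bound at different places in an extra dimension have naturally small couplings to one another~\cite{AS,KT}. Georgi, Grant and Hailu~\cite{GGH} showed that an orbifold supplies such walls, because a scalar that is odd at the fixed-points cannot have a constant non-zero vacuum expectation value (VEV). For a quartic potential they solved the Kaluza-Klein (KK) problem at infinite length and found massive states bound to the wall. They extended these states approximately to large finite length, and left open the matching of the fermion continuum modes. Grzadkowski and Toharia~\cite{GT} then gave the exact quartic VEV and the low scalar modes. They reduced the fermion problem to Ince's equation and found the masses numerically. Toharia and Trodden~\cite{TT} determined which vacua are stable for a general potential. We know of no corresponding results for the fermions in those vacua, and our purpose is to provide them.

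We use the model of \cite{GGH} with an arbitrary smooth even potential,\footnote{As in \cite{GGH}, we work at tree level in flat space, with no boundary interactions.}
\begin{equation}
{\cal L}=\bar\psi\bigl(i\gamma^\mu\partial_\mu-\gamma_5\partial_y-f\phi\bigr)\psi
+\tfrac12\partial^\mu\phi\,\partial_\mu\phi-\tfrac12(\partial_y\phi)^2-V(\phi)\,.
\end{equation}
The fifth coordinate $y$ runs over $[0,L]$. At both ends $\phi$ and the chiral component $\psi_-$ are odd, and $\psi_+$ is even. If $\langle\phi\rangle=h(y)$, the fermion sees the mass $W(y)=fh(y)$, and its modes satisfy
\begin{equation}
\xi_+'+W\xi_+=M\xi_-\,,\qquad -\xi_-'+W\xi_-=M\xi_+\,,\qquad \xi_-(0)=\xi_-(L)=0\,.
\label{modes}
\end{equation}
There is one chiral zero-mode, $\xi_+\propto\exp(-\int_0^yW)$, and a tower of Dirac fermions with masses $0<M_1<M_2<\cdots$. The $M_n^2$ are the Dirichlet eigenvalues of $-\partial_y^2+W^2+W'$.

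Two examples show what to look for. A constant $W=w_0$ gives
\begin{equation}
M_n^2=w_0^2+n^2\pi^2/L^2\,.
\label{const}
\end{equation}
Every level rises with the coupling, and none lies below $w_0$. For $W=\epsilon\sin(p\pi y/L)$ with $p$ odd, second order perturbation theory gives instead
\begin{equation}
M_n^2=\frac{n^2\pi^2}{L^2}+\frac{2n^2}{4n^2-p^2}\,\epsilon^2+O(\epsilon^4)\,.
\label{wiggle}
\end{equation}
The levels with $2n<p$ now fall. A bulk mass can therefore move a level either way, and any general statement must use the dynamics of the scalar.

In section~\ref{vacua} we extract the one property of a stable vacuum that we need. Section~\ref{tower} states the results for a general potential, and section~\ref{quartic} works out the whole tower of the quartic model at large $L$. The proofs are in the appendices.

\section{Stable vacua and their shape\label{vacua}}

A static background obeys
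\begin{equation}
h''=V'(h)\,,\qquad h(0)=h(L)=0\,.
\label{eom}
\end{equation}
We assume that $h$ is not identically zero. Toharia and Trodden~\cite{TT} showed that a solution with a zero inside the interval is unstable. They also showed that a solution without such a zero is stable if $dL/dA>0$, where $L(A)$ is the length of the solution with amplitude $A$.

A stable vacuum may therefore be taken positive on $(0,L)$. It has $h'(0)>0$, since $h'(0)=0$ and $V'(0)=0$ would force $h\equiv0$. Let $y_0$ be the first zero of $h'$. Uniqueness for (\ref{eom}) makes $h$ symmetric about $y_0$, so the next zero of $h$ is at $2y_0$, and $y_0=L/2$. Reflecting $y\to L-y$ reverses the sign of $f$ without changing the masses, so we take $f>0$. Then
\begin{equation}
W(0)=0\,,\qquad W(L-y)=W(y)\,,\qquad W'(y)>0\quad\text{for }0\le y<L/2\,.
\label{shape}
\end{equation}
The bulk mass is a single symmetric hump. We use nothing else about it, so the results hold in metastable vacua too. We need no concavity, and no relation between $L$ and the width of the branes. The profiles in (\ref{wiggle}) with $p>1$ violate (\ref{shape}). They are the small amplitude form of the unstable solutions of (\ref{eom}).

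We write
\begin{equation}
w_0=W(L/2)\,,\qquad S(M)=\int_{W(y)<M}dy\,\sqrt{M^2-W(y)^2}\,.
\end{equation}
A mode with $M<w_0$ is evanescent in the middle of the orbifold and oscillates only on the two sides of the hump. We call it a brane state. A mode with $M>w_0$ propagates across the whole interval.

\section{The fermion tower\label{tower}}

The following five statements hold for every $V$, every stable vacuum $h\not\equiv0$, every $L$, every $f>0$ and every $n\geq1$.

First, each mass increases strictly with the Yukawa coupling:
\begin{equation}
\frac{\partial M_n}{\partial f}>0\,.
\label{mono}
\end{equation}

Second, each mass lies between the free value and the value (\ref{const}):
\begin{equation}
\frac{n\pi}{L}<M_n<\sqrt{w_0^2+\frac{n^2\pi^2}{L^2}}\,.
\label{twosided}
\end{equation}

Third, every level with $M_n>w_0$ satisfies
\begin{equation}
\bigl|S(M_n)-n\pi\bigr|\le\sqrt{B^2+\frac{\pi^2}{4}}-\frac{\pi}{2}\,,
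\qquad \tanh B=\frac{w_0}{M_n}\,.
\label{rule}
\end{equation}

Fourth, every level, including the brane states, satisfies
\begin{equation}
S(M_n)>\frac{n\pi}{2}
\label{cal}
\end{equation}
and
\begin{equation}
M_n^2<W(y)^2+\frac{(n+1)^2\pi^2}{4y^2}\qquad\text{for all }0<y\le L/2\,.
\label{local}
\end{equation}
Hence the number $N_b$ of massive brane states obeys
\begin{equation}
\max_{0<y\le L/2}\frac{2y}{\pi}\sqrt{w_0^2-W(y)^2}\;-2<N_b<\frac2\pi\int_0^Ldy\,\sqrt{w_0^2-W(y)^2}\,.
\label{count}
\end{equation}

Fifth, for each vacuum there are critical couplings $0<f_1<f_2<\cdots$ such that
\begin{equation}
M_n>w_0\quad\text{for }f<f_n\,,\qquad M_n<w_0\quad\text{for }f>f_n\,.
\label{crit}
\end{equation}
Each level becomes a brane state once, and never returns to the bulk.

The upper bound in (\ref{twosided}) and the statements (\ref{rule})--(\ref{local}) are proved in appendix~\ref{angles}. The rest are proved in appendix~\ref{coupling}. Several comments are in order.

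\begin{itemize}
\item The bounds are sharp among stable vacua. Both ends of (\ref{twosided}) are approached. The right side of (\ref{rule}) cannot be lowered for any value of $B$, or for either sign of the error. The constant $\pi/2$ in (\ref{cal}) cannot be raised. Appendix~\ref{sharp} gives the examples. We do not claim that (\ref{local}) is optimal.

\item A bulk gauge field that does not couple to $\phi$ has KK masses $n\pi/L$. By (\ref{twosided}), each KK fermion is heavier than the gauge boson of the same level, whatever the potential. By (\ref{mono}), a more strongly localized zero-mode always comes with a heavier tower.

\item The condition $S=n\pi$ is the supersymmetric WKB rule~\cite{CBC,CKS}. For Dirac operators it is usually justified when the mass varies slowly, as in \cite{SW}. The bound (\ref{rule}) contains no derivative of $W$ and does not depend on $L$. It is at most $B^2/\pi$, which is of second order in $w_0/M_n$. For $M_n\geq1.01\,w_0$ it is below $\pi/2$, so $n$ is the integer nearest to $S(M_n)/\pi$. For $M_n\geq2w_0$ it is below $0.1$.

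\item The sign in (\ref{mono}) does not follow from the usual comparison argument. For a vector potential the Hellmann-Feynman integrand has a fixed sign~\cite{Hall}. Here it is $h\xi_+\xi_-$, which oscillates, and (\ref{wiggle}) shows that the conclusion can fail without (\ref{shape}).

\item The inequality (\ref{cal}) is a Dirac analogue of the Calogero-Cohn bound for monotone Schr\"odinger potentials~\cite{CC}, and we adapt Calogero's argument to prove it. Related Schr\"odinger estimates are in \cite{BC}. Sharp bounds of a different kind, on the lowest Dirac level in infinite space in terms of norms of a scalar potential, are in \cite{GV}.
\end{itemize}

\section{Modes on both branes\label{quartic}}

We now take $V=\frac\lambda4(\phi^2-v^2)^2$ and use the units $2\lambda v^2=1$ of \cite{GGH}. The kink is then $v\tanh(y/2)$. Define
\begin{equation}
w=fv\,,\qquad \delta=2w=\sqrt{2f^2/\lambda}\,,\qquad N=\lceil\delta\rceil-1\,.
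\end{equation}
Fix $\delta$ and let $L$ be large. There are then exactly $N$ massive brane states, with
\begin{equation}
M_n=\tfrac12\sqrt{n(2\delta-n)}+O\bigl(e^{-L/2}+e^{-(\delta-n)L/4}\bigr)\,,\qquad 1\le n\le N\,.
\label{bound}
\end{equation}
All the remaining levels are given by
\begin{equation}
M_n=\sqrt{w^2+q_n^2}+O(e^{-L/2})\,,\qquad q_nL+\Delta(q_n)=n\pi\,,\qquad n>N\,,
\label{match}
\end{equation}
where
\begin{equation}
\Delta(q)=\sum_{j=1}^\infty\arg\left(1-\frac{\delta^2}{(j+2iq)^2}\right)
\label{Delta}
\end{equation}
and each argument lies in $(0,\pi)$. The error in (\ref{match}) is uniform in $n$, from the first level above threshold to the top of the tower. These results are derived in appendix~\ref{largeL}.

Equation (\ref{match}) is the continuum matching that was left open in \cite{GGH}. It holds for every coupling. For integer $\delta$ the sum reduces to
\begin{equation}
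\Delta(q)=\arctan\frac{\delta}{2q}+2\sum_{j=1}^{\delta-1}\arctan\frac{j}{2q}\,.
\end{equation}

The states in (\ref{bound}) alternate between the fixed-points. Those with $n=2\ell$ sit at $y=0$, with the zero-mode. They have $M^2\simeq2w\ell-\ell^2$ and are the states found in \cite{GGH}. Those with odd $n$ sit at $y=L$, the fixed-point that repels the zero-mode. They are absent from the theory on the half line, although their masses appear in the numerical spectra of \cite{GT}. In particular, for $w>1/2$ the lightest massive fermion lives on the far brane, with
\begin{equation}
M_1^2\simeq w-\tfrac14\,,\qquad \xi_+\propto\sech^{2w-1}\frac{L-y}{2}\,.
\end{equation}

\section{Concluding questions}

The existence of two kinds of KK fermion, and the transition between them, do not depend on the quartic potential or on a large extra dimension. They follow from the single hump that stability imposes on the VEV, and so do sharp bounds on the masses. We end with two matters that we have not settled.

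Question: Is there a bound that involves only the fermion masses? A natural candidate is $M_n\le nM_1$. It holds for both limiting spectra in (\ref{twosided}), but we have no proof in general.

Question: What survives with several scalars, or with the higher derivative Yukawa coupling of \cite{GGH}? Our results apply whenever the total mass $W$ satisfies (\ref{shape}). Moving a zero-mode off a fixed-point requires $W$ to change sign, and then (\ref{wiggle}) shows that a KK fermion can be lighter than $\pi/L$. It would be useful to know how light it can be in a stable vacuum.

\appendix

\section{Two angles on half the orbifold\label{angles}}

We use the angle variables of Pr\"ufer~\cite{Prufer}. The new step is to follow two solutions together up to the midpoint. Their first order errors then cancel.

For a real solution of the differential equations in (\ref{modes}), let $\theta$ be the argument of $(\xi_++\xi_-)+i(\xi_+-\xi_-)$. Then
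\begin{equation}
\theta'=M-W\cos2\theta\,.
\label{theta}
\end{equation}
Let $\theta_1$ and $\theta_2$ be the solutions that start at $\pi/4$ and $3\pi/4$. Solutions cannot cross, so $\theta_1<\theta_2<\theta_1+\pi$ for all $y$.

The condition $\xi_-=0$ means $\theta=\pi/4$ modulo $\pi$. The value $\theta_1(L)$ increases strictly with $M$, and equals $\pi/4$ at $M=0$. So $M_n$ is fixed by $\theta_1(L)=n\pi+\pi/4$. By the symmetry of $W$, the function $(n+1)\pi-\theta_2(L-y)$ also solves (\ref{theta}), and it ends at $n\pi+\pi/4$. Comparing it with $\theta_1$ at the midpoint, we see that $M-M_n$ has the sign of $\theta_1+\theta_2-(n+1)\pi$ at $y=L/2$.

For any function $\beta(y)$, which we call a frame, define $\vartheta_i$ in the same quadrant as $\theta_i$ by $\tan\vartheta_i=e^\beta\tan\theta_i$. Set
\begin{equation}
\chi=\vartheta_1+\vartheta_2-\pi\,,\qquad \tanh\eta=-\cos(\vartheta_2-\vartheta_1)\,.
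\end{equation}
The map $\theta\to\vartheta$ is increasing and odd, and commutes with shifts by $\pi$. The sign of $\chi-n\pi$ is therefore the same in every frame. Thus $\chi(0)=0$, and
\begin{equation}
\operatorname{sign}(M-M_n)=\operatorname{sign}\bigl(\chi(L/2)-n\pi\bigr)\,.
\label{criterion}
\end{equation}
From (\ref{theta}),
\begin{equation}
\vartheta_i'=C+E\cos2\vartheta_i+\tfrac12\beta'\sin2\vartheta_i\,,
\label{vartheta}
\end{equation}
where $C=M\cosh\beta-W\sinh\beta$ and $E=M\sinh\beta-W\cosh\beta$. The sum and difference of these two equations give
\begin{equation}
\chi'=2C+(2E\cos\chi+\beta'\sin\chi)\tanh\eta\,,\qquad
\eta'=2E\sin\chi-\beta'\cos\chi\,.
\label{chieta}
\end{equation}
In the same way, a change of frame at fixed $y$ gives $\partial\eta/\partial\beta=-\cos\chi$.

\paragraph{The local frame.} Where $W<M$, choose $\tanh\beta=W/M$. Then $E=0$ and $C=\sqrt{M^2-W^2}$. Also $\beta(0)=\eta(0)=0$, and $\beta$ increases on $[0,L/2]$. For $M>w_0$ we can use $\beta$ as the variable in (\ref{chieta}), and find
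\begin{equation}
\chi(L/2)-S(M)=\int_0^Bd\beta\,\sin\chi\tanh\eta\,,\qquad \frac{d\eta}{d\beta}=-\cos\chi\,,
\label{error}
\end{equation}
with $\tanh B=w_0/M$. Let $\tau$ be the maximum of $|\tanh\eta|$ on this range. The Cauchy-Schwarz inequality gives
\begin{equation}
|\sin\chi\tanh\eta|\le\tau-\left|\frac{d\eta}{d\beta}\right|\sqrt{\tau^2-\tanh^2\eta}\,.
\end{equation}
The function $|\eta|$ covers the whole interval from $0$ to $\artanh\tau$. The substitution $\tanh\eta=\tau\sin t$ shows that
\begin{equation}
\int_0^{\artanh\tau}d\eta\,\sqrt{\tau^2-\tanh^2\eta}=\frac\pi2\left(1-\sqrt{1-\tau^2}\right).
\end{equation}
Hence
\begin{equation}
|\chi(L/2)-S(M)|\le\tau B+\frac\pi2\sqrt{1-\tau^2}-\frac\pi2\le\sqrt{B^2+\frac{\pi^2}4}-\frac\pi2\,.
\end{equation}
At $M=M_n$ we have $\chi(L/2)=n\pi$, which proves (\ref{rule}).

\paragraph{A fixed frame.} Take $y_0\le L/2$ and $W(y_0)\le\bar w<M$. On $[0,y_0]$ use the constant frame $\bar B$ with $\tanh\bar B=\bar w/M$, and put $q=\sqrt{M^2-\bar w^2}$. Then (\ref{chieta}) becomes
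\begin{equation}
\chi'=2q+2(\bar w-W)\bigl(\sinh\bar B+\cosh\bar B\cos\chi\tanh\eta\bigr)\,.
\label{fixed}
\end{equation}
In the local frame $|\eta(y)|\le\beta(y)$, because $|d\eta/d\beta|\le1$. Passing from that frame to $\bar B$ changes $\eta$ by at most $\bar B-\beta(y)$. So $|\eta|\le\bar B$ in (\ref{fixed}), and the last bracket lies between $0$ and $2\sinh\bar B=2\bar w/q$. Therefore
\begin{equation}
0\le\chi'-2q\le\frac{4\bar w}{q}\,(\bar w-W)\,.
\label{rate}
\end{equation}
The bracket can vanish only at the isolated points where $\cos\chi=\pm1$, so $\chi(y_0)>2qy_0$. With $y_0=L/2$, $\bar w=w_0$ and $q=n\pi/L$, the criterion (\ref{criterion}) gives the upper bound in (\ref{twosided}).

For (\ref{local}), take $\bar w=W(y_0)$ and $2qy_0=m\pi$, with $m=n+1$. Then $\theta_1+\theta_2>(m+1)\pi$ at $y_0$, which implies
\begin{equation}
\theta_1>m\pi/2\,,\qquad\theta_2>(m+1)\pi/2\,.
\label{each}
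\end{equation}
One of these two thresholds is an odd multiple of $\pi/2$. There $\theta'=M+W>0$, so that inequality persists for all larger $y$. Together with $\theta_1<\theta_2<\theta_1+\pi$, either one gives $\theta_1+\theta_2>m\pi$ at $L/2$. Thus $M>M_n$, which is (\ref{local}).

\paragraph{Counting.} At $M=M_n$, the inequalities (\ref{each}) hold at $y=L/2$ with $m=n$. One of the two thresholds is a multiple of $\pi$. There $\theta'=M-W$, so the corresponding angle must first reach it at a point where $W<M$. Up to that point we can use the local frame.

By (\ref{vartheta}), $\vartheta'\le\sqrt{M^2-W^2}$ whenever $\vartheta$ lies in $[\pi/2,\pi]$ modulo $\pi$. For even $n$, the angle $\vartheta_1$ goes from $\pi/4$ to $n\pi/2$. For odd $n$, the angle $\vartheta_2$ goes from $3\pi/4$ to $(n+1)\pi/2$. In both cases the portions of the path that lie in these quadrants have total length $n\pi/4$. So the half interval contributes more than $n\pi/4$ to $S(M_n)$, which proves (\ref{cal}). The two sides of (\ref{count}) follow from (\ref{local}) and (\ref{cal}).

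\section{Turning up the Yukawa coupling\label{coupling}}

For a real solution with $M>0$, define
\begin{equation}
\rho=\xi_+^2+\xi_-^2\,,\qquad D=\xi_+^2-\xi_-^2\,,\qquad P=2\xi_+\xi_-\,.
\end{equation}
These obey the linear equations
\begin{equation}
\rho'=-2WD\,,\qquad D'=2MP-2W\rho\,,\qquad P'=-2MD\,,
\label{bloch}
\end{equation}
which conserve $\rho^2-D^2-P^2$. The levels are simple, and for an eigenfunction first order perturbation theory gives
\begin{equation}
\frac{\partial M_n}{\partial f}=\frac{\int_0^LhP\,dy}{\int_0^L\rho\,dy}\,.
\label{HF}
\end{equation}

Let the eigenfunction $\xi^{(1)}$ start at $(\xi_+,\xi_-)=(1,0)$ and end at $(\alpha,0)$, where $\alpha\ne0$. The mirror map
\begin{equation}
(\xi_+,\xi_-)(y)\to(\xi_-,\xi_+)(L-y)
\label{mirror}
\end{equation}
takes solutions to solutions. It takes $\xi^{(1)}$ to $\alpha\xi^{(2)}$, where $\xi^{(2)}$ starts at $(0,1)$. Hence $\int hP^{(1)}=\alpha^2\int hP^{(2)}$. To find the sign of (\ref{HF}) we may therefore average the bilinears of the two solutions. The average solves (\ref{bloch}) with
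\begin{equation}
(\rho,D,P)(0)=(1,0,0)\,,\qquad \rho=\sqrt{1+D^2+P^2}\,.
\end{equation}
For this solution we will show that
\begin{equation}
\int_a^{L-a}P\,dy>0\qquad\text{for every }0<a<L/2\,.
\label{lemma}
\end{equation}
This implies (\ref{mono}), because $\int_0^LhP\,dy=\int_0^{L/2}da\,h'(a)\int_a^{L-a}P\,dy$.

\paragraph{The rising side.} We divide by the monotone profile, a device used by Klaus and Shaw for single-hump Zakharov-Shabat potentials~\cite{KS}. From (\ref{bloch}),
\begin{equation}
\left(P-\frac{M(\rho-1)}{W}\right)'=\frac{M(\rho-1)W'}{W^2}\geq0\qquad\text{on }(0,L/2]\,.
\end{equation}
The bracket tends to zero as $y\to0$, since $\rho-1=O(y^4)$. So $WP\geq M(\rho-1)$ on the rising side.

Now fix $a$ and put $c=W(a)$, so that $W\geq c$ on $[a,L-a]$. The quantity $G=cP-M(\rho-1)$ satisfies
\begin{equation}
G(a)\geq0\,,\qquad G'=2M(W-c)D\,.
\end{equation}
Let $y_*$ be the first point of $[a,L-a]$ at which $D\le0$, or $L-a$ if there is none. Then $G\geq0$, and hence $P\geq0$, on $[a,y_*]$.

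Put $\sigma=P(y_*)$. From $G(y_*)\geq0$ we get $c\sigma\geq M(\sqrt{1+\sigma^2}-1)$. This implies $M\sigma\le c(\sqrt{1+\sigma^2}+1)$, and so $M\sigma<2c\sqrt{1+\sigma^2}$. Since $p/\sqrt{1+p^2}$ increases with $p$,
\begin{equation}
Mp<2c\sqrt{1+p^2}\qquad\text{for }0\le p\le\sigma\,.
\label{small}
\end{equation}

\paragraph{Over the top.} Beyond $y_*$ the function $P$ can be negative, and we control its integral as follows. Let $p(y)$ be the point of $[0,\sigma]$ nearest to $P(y)$, and set
\begin{equation}
R=\sqrt{D^2+(P-p)^2}\,.
\end{equation}
This is the distance from $(D,P)$ to a fixed segment, so it is Lipschitz in $y$. Where $R>0$,
\begin{equation}
RR'=DD'+(P-p)P'=2D(Mp-W\rho)\,,
\end{equation}
and therefore
\begin{equation}
2MP-(D+R)'=2W\rho-2\,\frac DR\,(Mp-W\rho)\,.
\label{lyap}
\end{equation}
We have $0\le p\le|P|$ and $W\geq c$, so (\ref{small}) gives $0\le Mp<2W\rho$. Since $|D|\le R$, the right side of (\ref{lyap}) is non-negative. It vanishes only if $p=0$ and $|D|=R$, which forces $P=0$. Almost everywhere on the set where $R=0$ we have $D'=R'=0$, and there the left side is $2MP=2W\rho>0$.

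If $y_*<L-a$, then $D+R=0$ at $y_*$. Also $D+R\geq0$ everywhere. Integrating (\ref{lyap}) gives $\int_{y_*}^{L-a}P\,dy\geq0$. So the integral in (\ref{lemma}) is non-negative, and it can vanish only if $P\equiv0$ on $[a,L-a]$. By (\ref{bloch}) that would require $D\equiv0$ and then $W\rho\equiv0$, which is false. This proves (\ref{lemma}) and (\ref{mono}). Since $M_n=n\pi/L$ at $f=0$, it also proves the lower bound in (\ref{twosided}).

\paragraph{Critical couplings.} Return to the eigenfunction, for which $|P|\le\rho$. By (\ref{HF}),
\begin{equation}
f^2\frac{\partial}{\partial f}\frac{M_n}{f}=-\frac{\int_0^L(M_n\rho-WP)\,dy}{\int_0^L\rho\,dy}\,,
\end{equation}
and this is negative whenever $M_n\geq w_0$. The ratio $M_n/w_0$ diverges as $f\to0$. It is below one for large $f$, by (\ref{local}) with any fixed $y<L/2$. It therefore crosses one exactly once, which is (\ref{crit}). The $f_n$ are ordered because the $M_n$ are.

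\section{Extreme profiles\label{sharp}}

By (\ref{theta}), each level depends continuously on $W$ in the $L^1$ norm. The lower bound in (\ref{twosided}) is approached as $f\to0$. The upper bound is approached in the quartic model as $\lambda\to\infty$ at fixed $f$, $v$ and $L$, since then $W\to fv$ and (\ref{const}) applies.

For (\ref{rule}), fix $M$ and $B$, and define $\tau$ by $\tau/\sqrt{1-\tau^2}=2B/\pi$. The solution of
\begin{equation}
\frac{dt}{d\beta}=\frac{1-\tau^2\sin^2t}{\tau}\,,\qquad t(0)=0
\end{equation}
reaches $\pi/2$ at $\beta=B$. If $\chi=\pi\mp t$ modulo $2\pi$, the second equation in (\ref{error}) is solved by $\tanh\eta=\tau\sin t$. The integral in (\ref{error}) is then
\begin{equation}
\pm\int_0^{\pi/2}dt\,\frac{\tau^2\sin^2t}{1-\tau^2\sin^2t}=\pm\left(\sqrt{B^2+\frac{\pi^2}4}-\frac\pi2\right).
\end{equation}
To realize this, let $W$ be a staircase with small steps. On a plateau $\eta$ is constant and $\chi$ advances at a positive rate. We can therefore choose the length of each plateau so that $\chi$ has the required value at the next step. As the steps shrink, the integral tends to the value above.

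A stable vacuum can imitate any such staircase. Extend the last plateau to infinity and approximate the result by $fg(y)$. Here $g$ is smooth and odd, $g'>0$, and $g_\infty-g\propto e^{-\kappa y}$ at large $y$. Define $V$ by $V(g(y))=g'(y)^2/2$, so that $g$ is its kink. Near $\phi=\pm g_\infty$ this equals $\kappa^2(g_\infty-|\phi|)^2/2$, and we use that formula for larger $|\phi|$.

As the amplitude $A$ tends to $g_\infty$, the nodeless solution of (\ref{eom}) converges uniformly to $g$ on $[0,L/2]$. Its length is $-(2/\kappa)\ln(g_\infty-A)$ plus a function with bounded derivative. So $dL/dA>0$ and the solution is stable. The contribution of the tail to (\ref{error}) is at most the remaining variation of $\beta$, which is small uniformly in $L$. Finally, with $M=w_0/\tanh B$, the angle $\chi(L/2)$ grows continuously and without bound as $A\to g_\infty$. So $M$ is a KK mass for a sequence of amplitudes, and (\ref{rule}) is sharp.

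For (\ref{cal}), take a single step from $0$ to $w_0$ at $y=a$, and let $L\to\infty$. The solution with $\xi_+(0)=0$ decays beyond the step if
\begin{equation}
M\cot Ma=w_0-\sqrt{w_0^2-M^2}\,.
\end{equation}
Its mirror image (\ref{mirror}) is then a brane state at $y=L$. As $w_0a$ decreases to $\pi/4$, there is a root with $M\to w_0$, and $S=2aM\to\pi/2$. The same smoothing turns this example into a stable vacuum.

\section{The quartic model at large $L$\label{largeL}}

\paragraph{The profile.} Put $r=h/v$, $g=\tanh(y/2)$ and $\epsilon=1-r(L/2)^2$. On $[0,L/2]$ the first integral of (\ref{eom}) is $2r'=\sqrt{(1-r^2)^2-\epsilon^2}$, so
\begin{equation}
1-r^2-\epsilon\le2r'\le1-r^2\,.
\end{equation}
Since $2g'=1-g^2$, we get $r\le g$ and $2(g-r)'\le\epsilon-g(g-r)$. Multiplying by $\cosh(y/2)$ and integrating gives $0\le g-r\le\epsilon$.

The exact solution~\cite{GT} is an elliptic sine of modulus $k$, with $\epsilon=(1-k^2)/(1+k^2)$ and $L=2\sqrt{2(1+k^2)}\,K(k)\le4K(k)$. The inequality $K(k)+\ln\sqrt{1-k^2}\le\pi/2$~\cite{DLMF} then gives $\epsilon\le e^{\pi-L/2}$.

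Let $\tilde M_n$ be the levels for the symmetric profile that equals $w\tanh(y/2)$ on $[0,L/2]$. By (\ref{theta}), a level moves by no more than the largest change in $W$. Thus
\begin{equation}
|M_n-\tilde M_n|\le w\,e^{\pi-L/2}\qquad\text{for all }n\,,
\end{equation}
and it is enough to find the $\tilde M_n$.

\paragraph{The phase.} Let $M^2=w^2+q^2$ with $q>0$. Use the fixed frame with $\bar w=w$ for the kink on the half line. Since $w-W\le2we^{-y}$, (\ref{rate}) shows that $\chi-2qy$ increases to a limit $\Delta(q)$. This limit is continuous in $q$, vanishes as $q\to\infty$, and satisfies
\begin{equation}
0\le qL+\Delta(q)-\chi(L/2)\le\frac{8w^2}{q}\,e^{-L/2}\,.
\label{tail}
\end{equation}

We now identify it with (\ref{Delta}). The components $\xi_+$ that belong to $\theta_1$ and $\theta_2$ are the even and odd solutions of
\begin{equation}
-\xi_+''-\tfrac14\delta(\delta+1)\sech^2(y/2)\,\xi_+=q^2\xi_+\,.
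\label{PT}
\end{equation}
At large $y$ they are proportional to $\cos(qy+\sigma_e)$ and $\sin(qy+\sigma_o)$. In the same region $\xi_+\propto\cos\vartheta+e^{-\bar B}\sin\vartheta\propto\cos(\vartheta-\gamma/2)$, where $\tan\gamma=q/w$. Hence, modulo $\pi$,
\begin{equation}
\Delta=\sigma_e+\sigma_o+\gamma+\pi/2\,.
\end{equation}
The transmission amplitude for (\ref{PT}) is known~\cite{CKS}:
\begin{equation}
e^{i(\sigma_e+\sigma_o)}\cos(\sigma_e-\sigma_o)=\frac{\Gamma(1+\delta-2iq)\,\Gamma(-\delta-2iq)}{\Gamma(1-2iq)\,\Gamma(-2iq)}\,.
\end{equation}
Since $\arg(\delta-2iq)=-\gamma$, we find, again modulo $\pi$,
\begin{equation}
\Delta=\arg\frac{\Gamma(\delta-2iq)\,\Gamma(-\delta-2iq)}{\Gamma(-2iq)^2}=\arg\prod_{j=0}^\infty\left(1-\frac{\delta^2}{(j+2iq)^2}\right).
\end{equation}
The factor with $j=0$ is positive, and the others lie in the upper half plane. The sum (\ref{Delta}) is continuous and vanishes as $q\to\infty$, so it is the correct branch.

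\paragraph{Levels above threshold.} As $q\to0$, the terms of (\ref{Delta}) tend to $\pi$ for $j<\delta$, to $\pi/2$ for $j=\delta$, and to zero for $j>\delta$. So $\Delta(0^+)\le(N+\frac12)\pi$. The derivative of each term is bounded, and is $O(j^{-3})$ uniformly in $q$. For large $L$ the slope of $qL+\Delta(q)$ therefore lies between $L/2$ and $2L$. For each $n>N$ there is then a unique root $q_n$ of (\ref{match}), and $q_n\geq\pi/4L$.

By (\ref{tail}), $\chi(L/2)\le n\pi$ at $q=q_n$, and $\chi(L/2)\geq n\pi$ at $q=q_n+s$, where $s=16w^2e^{-L/2}/(q_nL)$. The criterion (\ref{criterion}) gives
\begin{equation}
0\le\tilde M_n^2-w^2-q_n^2\le2q_ns+s^2=O(e^{-L/2})\,,
\end{equation}
uniformly in $n$. This proves (\ref{match}). It also shows that $\tilde M_{N+1}-w$ is at least of order $L^{-2}$, so $M_{N+1}>w_0$ for large $L$.

\paragraph{Levels below threshold.} On the whole line the kink has one normalizable mode for each $n=1,\dots,N$~\cite{CKS}. It has $M=\frac12\sqrt{n(2\delta-n)}$ and decays as $e^{-(\delta-n)|y|/2}$. Its component $\xi_+$ has parity $(-1)^n$, and $\xi_-$ has the opposite parity. Restrict this mode to $y\geq0$ and cut it off smoothly between $L/2-1$ and $L/2$.

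For even $n$ the result obeys the boundary conditions. For odd $n$ it has $\xi_+(0)=0$, so its mirror image (\ref{mirror}) obeys them and is concentrated at $y=L$. In both cases the mode equations hold up to an error of norm $O(e^{-(\delta-n)L/4})$. The Dirac operator is self-adjoint, so it has an eigenvalue within that distance.

These $N$ eigenvalues are distinct and lie in $(0,w)$, while $\tilde M_{N+1}>w$. They are therefore $\tilde M_1,\dots,\tilde M_N$, which proves (\ref{bound}). Their separations from the other levels stay finite as $L\to\infty$, so the true eigenfunctions approach the trial functions. This establishes the alternation between the two branes.

\end{document}
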